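\documentclass[a4paper,fleqn]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\F}{{\mathbf{F\,}}}
\newcommand{\G}{{\mathbf{G\,}}}
\newcommand{\X}{{\mathbf{X\,}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hyltl}{{HyperLTL}\xspace}
\newcommand{\frag}{{HyperLTL$^1(\mathbf{F},\mathbf{G})$}\xspace}
\newcommand{\prow}{\psi_{\mathrm{row}}}
\newcommand{\pver}{\psi_{\mathrm{ver}}}
\newcommand{\phor}{\psi_{\mathrm{hor}}}
\newcommand{\porg}{\psi_{\mathrm{org}}}

\title{Two Marks Suffice: A Short Proof that HyperLTL Satisfiability
Is Undecidable at Temporal Depth One}
\author{Claude}
\date{Autonomous unpublished manuscript}
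\institute{}

\begin{document}

\maketitle

\begin{abstract}
HyperLTL is a temporal logic for properties that compare several executions
of a system. Mascle and Zimmermann proved that its satisfiability problem is
undecidable already for $\forall^2\exists^*$ sentences whose only temporal
operators are unnested occurrences of eventually and always. Their proof
simulates counter machines and then applies two general transformations to
obtain the required quantifier prefix.

We give a direct proof. It consists of a single explicit sentence with prefix
$\forall^2\exists^2$, which describes a tiling of the quadrant, and a short
verification. Deleting one conjunct yields undecidability for the minimal
prefixes $\forall\forall\exists$ and $\forall\exists\forall$, and also for
satisfiability by finite Kripke structures, a case Mascle and Zimmermann left
open.
\end{abstract}

\section{Introduction}
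\label{sec_intro}

Information flow policies constrain how the executions of a system relate to
each other. The logic \hyltl~\cite{CFKMRS14} expresses such policies by
placing quantifiers over traces in front of a formula of Linear Temporal
Logic. Often, no nesting of temporal operators is needed. For instance,
\[
\forall \pi.\forall \pi'.\ \G(\mathit{in}_\pi \Leftrightarrow \mathit{in}_{\pi'})
\Rightarrow \G(\mathit{out}_\pi \Leftrightarrow \mathit{out}_{\pi'})
\]
says that the input of a system determines its output.

Finkbeiner and Hahn~\cite{FH16} showed that satisfiability is decidable for
the prefix class $\exists^*\forall^*$ and undecidable for $\forall\exists^*$.
Fortin, Kuijer, Totzke, and Zimmermann~\cite{FKTZ25} later proved the general
problem $\Sigma_1^1$-complete, and Beutner et al.~\cite{BCFHK22} classified
safety and liveness fragments. Mascle and Zimmermann~\cite{MZ20} studied the
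fragment \frag, which allows only eventually~$\F$ and always~$\G$ and forbids
nesting them. Here, the class $\exists^*\forall\exists^*$ is decidable. Their
main result is that the class $\forall^2\exists^*$ is
not~\cite[Theorem~5]{MZ20}.

Their proof, the only one we know of in the literature, has three stages.
First, a two-counter machine is simulated: the sets of positions at which a
proposition holds are forced to form a chain under inclusion, and a counter
value is a rank in this chain. Incrementing requires that no trace lies
strictly between two others, which places a universal quantifier after an
existential one. Second, the prefix is turned into $\forall^*\exists^*$ by
encoding Skolem functions in the traces~\cite[Lemma~2]{MZ20}, which relies on
the countable model theorem for \hyltl~\cite{FZ17}. Third, tuples of traces
are merged until only two universal quantifiers
remain~\cite[Lemma~3]{MZ20}.

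We replace all three stages by one sentence that has the right form from the
outset. Each trace holds one row of a tiling, so vertical neighbours are
compared by looking at two traces at the same position. The difficulty is to
compare horizontal neighbours without the next operator~$\X$. To this end,
the trace for row~$i$ also marks the columns~$i$ and~$i+1$, and two universal
quantifiers let us read any row at the two marks of any other. The proof uses
no earlier result on \hyltl. It rests only on the textbook tiling problem
with a fixed origin, whose short derivation from the halting problem is
recalled in the appendix.

Several ingredients come from earlier work. Indexing both axes of a grid by a
single chain of existential witnesses goes back to B\"uchi~\cite{Buchi62} and
to Kahr, Moore, and Wang~\cite{KMW62}. The closest construction is that of
Fortin et al.~\cite{FKTZ25}, who also store one line of a tiling per trace
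and mark the index of the line on the trace. They express adjacency with~$\X$
and use nested temporal operators. Recording information about a witness in
fresh propositions is the idea of the second stage above. Our contribution is
the second mark and its use as a probe into other rows, which removes both
the need for~$\X$ and the need to transform the prefix.

Section~\ref{sec_formulas} contains the proof. In Section~\ref{sec_further},
we reuse the sentence to determine all undecidable prefixes of \frag and to
show that its satisfiability problem over Kripke structures is undecidable.
Only these two additions depend on deeper theorems about tilings.

\section{Definitions}
\label{sec_defs}

Let $\ap$ be a finite set of atomic propositions. As in the reduction
of~\cite{MZ20}, it may depend on the instance. A \emph{trace} is a map
$t\colon \nats \to 2^{\ap}$. The formulas of \frag are generated by
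\begin{align*}
\phi  &::= \exists \pi.\phi \mid \forall \pi.\phi \mid \psi\\
\psi  &::= \beta \mid \F\beta \mid \G\beta \mid \neg\psi
           \mid \psi\vee\psi \mid \psi\wedge\psi\\
\beta &::= a_\pi \mid \neg\beta \mid \beta\vee\beta \mid \beta\wedge\beta
\end{align*}
with $a\in\ap$ and trace variables~$\pi$. Other Boolean connectives are
abbreviations, and a \emph{sentence} is a formula in which every variable is
bound.

A sentence is evaluated over a set~$T$ of traces, over which its quantifiers
range. If $\pi$ is assigned the trace~$t$, written $\pi \to t$, then $a_\pi$
holds at position~$n$ if $a\in t(n)$. The formula $\F\beta$ is true if
$\beta$ holds at some position, and $\G\beta$ is true if $\beta$ holds at
every position. Outside of $\F$ and $\G$, a formula~$\beta$ is evaluated at
position~$0$. If a sentence is true over~$T$, then $T$ is a \emph{model} of
it. A sentence is \emph{satisfiable} if it has a nonempty model.

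A \emph{tiling system} $\D=(D,H,V,o)$ consists of a finite set~$D$ of tiles,
relations $H,V\subseteq D\times D$, and a tile $o\in D$. A \emph{tiling} is a
map $f\colon\nats\times\nats\to D$ such that
\[
(f(i,j),f(i+1,j))\in H \quad\text{and}\quad (f(i,j),f(i,j+1))\in V
\qquad\text{for all } i,j\in\nats.
\]
It is \emph{rooted} if $f(0,0)=o$.

\begin{proposition}[Wang~\cite{Wang63}; see also~\cite{LP98}]
\label{prop_rooted}
It is undecidable whether a given tiling system has a rooted tiling.
\end{proposition}

\section{Satisfiability for Formulas of Temporal Depth One}
\label{sec_formulas}

We now prove the theorem of Mascle and Zimmermann, with the additional
property that two existential quantifiers suffice. Figure~\ref{fig_model}
shows the model we have in mind.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{r|l|l|l|l|l}
\cline{2-6}
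$t_2$ & $f(0,2)$ & $f(1,2)$ & $f(2,2),\ \ell$ & $f(3,2),\ r$ & $\cdots$\\
\cline{2-6}
$t_1$ & $f(0,1)$ & $f(1,1),\ \ell$ & $f(2,1),\ r$ & $f(3,1)$ & $\cdots$\\
\cline{2-6}
$t_0$ & $f(0,0),\ \ell$ & $f(1,0),\ r$ & $f(2,0)$ & $f(3,0)$ & $\cdots$\\
\cline{2-6}
\end{tabular}
\caption{The trace~$t_j$ holds row~$j$ of a tiling~$f$, a left mark~$\ell$ in
column~$j$, and a right mark~$r$ in column~$j+1$.}
\label{fig_model}
\end{figure}

\begin{theorem}
\label{thm_main}
Satisfiability of $\forall^2\exists^*$ \frag sentences is undecidable, even
for the prefix $\forall^2\exists^2$.
\end{theorem}

\begin{proof}
Given $\D=(D,H,V,o)$, let $\ap = D\cup\set{\ell,r}$ with fresh propositions
$\ell$ and $r$, and let
\[
\phi_\D = \forall\pi.\forall\pi'.\exists\tau.\exists\rho.\
\prow\wedge\pver\wedge\phor\wedge\porg,
\]
where
\begin{align*}
\prow &= (\F\ell_\pi) \wedge \G\bigvee_{d\in D} d_\pi,\\
\pver &= \G(r_\pi\Leftrightarrow \ell_\tau) \wedge
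         \bigwedge_{(d,e)\in D^2\setminus V} \neg\F(d_\pi\wedge e_\tau),\\
\phor &= \bigwedge_{(d,e)\in D^2\setminus H}
         \neg\big(\F(d_\pi\wedge\ell_{\pi'})\wedge\F(e_\pi\wedge r_{\pi'})\big),\\
\porg &= \F(o_\rho\wedge\ell_\rho).
\end{align*}
This is a \frag sentence computable from~$\D$. By
Proposition~\ref{prop_rooted}, it suffices to show that it is satisfiable if
and only if $\D$ has a rooted tiling.

Let $f$ be a rooted tiling. As in Figure~\ref{fig_model}, let $t_j$ be the
trace that has $f(n,j)$ at each position~$n$, has $\ell$ at position~$j$ and
$r$ at position~$j+1$, and has no other propositions. Given $\pi\to t_j$ and
$\pi'\to t_i$, choose $\tau\to t_{j+1}$ and $\rho\to t_0$. Then $\prow$ and
$\porg$ hold by construction. The formula~$\pver$ holds because $r_\pi$ and
$\ell_\tau$ are both true exactly at position~$j+1$, and
$(f(n,j),f(n,j+1))\in V$ for all~$n$. The formula~$\phor$ holds because the
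tiles of~$t_j$ at the two marks of~$t_i$ form the pair
$(f(i,j),f(i+1,j))\in H$. Hence, $\set{t_j\mid j\in\nats}$ is a model
of~$\phi_\D$.

Conversely, let $T$ be a nonempty model of~$\phi_\D$. Let $t_0\in T$ be a
witness for~$\rho$ under any assignment of $\pi$ and $\pi'$. Given $t_j$, let
$t_{j+1}\in T$ be a witness for~$\tau$ when both $\pi$ and $\pi'$ are
assigned~$t_j$. By $\prow$, we can choose positions~$n_i$ and then tiles
$f(i,j)$ such that
\[
\ell\in t_i(n_i) \quad\text{and}\quad f(i,j)\in t_j(n_i)
\qquad\text{for all } i,j\in\nats,
\]
and by $\porg$ we can do so with $f(0,0)=o$. We check that $f$ is a tiling.
\begin{itemize}
\item At position~$n_i$, the trace~$t_j$ has the tile $f(i,j)$ and the
trace~$t_{j+1}$ has the tile $f(i,j+1)$. As $\pver$ holds for $\pi\to t_j$
and $\tau\to t_{j+1}$, this pair of tiles is in~$V$.

\item Since $\ell\in t_{i+1}(n_{i+1})$, the first conjunct of~$\pver$ gives
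$r\in t_i(n_{i+1})$. So $t_i$ has the marks $\ell$ and $r$ at the positions
$n_i$ and $n_{i+1}$, where $t_j$ has the tiles $f(i,j)$ and $f(i+1,j)$. The
formula~$\phor$ contains only universally quantified variables, so it holds
for $\pi\to t_j$ and $\pi'\to t_i$. Hence, this pair of tiles is in~$H$.
\end{itemize}
Thus, $f$ is a rooted tiling.
\qed
\end{proof}

Note that a model need not look like Figure~\ref{fig_model}. A trace may
carry many marks, a position may carry many tiles, and the $n_i$ need be
neither increasing nor distinct. Since the sentence forbids every bad pair,
any choice of marks and tiles works, and no uniqueness conditions are needed.

The mark~$r$ is what produces the prefix. Without it, the horizontal check
would involve the three traces $t_i$, $t_{i+1}$, and $t_j$, where the witness
$t_{i+1}$ must not depend on~$t_j$. With it, the only relevant information
about $t_{i+1}$, the location of its left mark, is already written on~$t_i$.

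\section{Satisfiability for Shorter Prefixes and Finite-State Models}
\label{sec_further}

In this section, we drop the origin constraint and consider
\[
\phi^-_\D = \forall\pi.\forall\pi'.\exists\tau.\ \prow\wedge\pver\wedge\phor.
\]
Call a tiling~$f$ \emph{periodic} if there is a $k>0$ with
$f(i+k,j)=f(i,j)=f(i,j+k)$ for all $i,j$. We use two classical theorems.

\begin{proposition}
\label{prop_classical}
It is undecidable whether a given tiling system has a tiling
(Berger~\cite{Berger66}), and it is undecidable whether it has a periodic
tiling (Gurevich and Koryakov~\cite{GK72}).
\end{proposition}

Both are usually stated for the whole plane. This makes no difference: a
tiling of the quadrant yields one of the plane by K\H{o}nig's lemma, and a
periodic one extends to the plane periodically.

\begin{corollary}
\label{cor_prefix}
Satisfiability of \frag sentences is undecidable for each of the prefixes
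$\forall\forall\exists$ and $\forall\exists\forall$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm_main} uses $\rho$ and $\porg$ only to obtain
$f(0,0)=o$. Starting from an arbitrary $t_0\in T$ instead, it shows that
$\phi^-_\D$ is satisfiable if and only if $\D$ has a tiling. Moreover, no
conjunct contains both $\pi'$ and $\tau$, so the quantifiers $\forall\pi'$
and $\exists\tau$ can be swapped. Now apply Proposition~\ref{prop_classical}.
\qed
\end{proof}

This classifies all prefixes of \frag. The classes $\exists^*\forall^*$ and
$\exists^*\forall\exists^*$ are decidable~\cite{FH16,MZ20}. In any other
prefix, the first universal quantifier is followed by both a universal and an
existential one. So Corollary~\ref{cor_prefix} applies after adding unused
variables.

Finally, we turn to models generated by finite-state systems. A \emph{Kripke
structure}~$\K$ is a finite directed graph with an initial state, in which
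every state has a successor and is labelled by a subset of~$\ap$. The label
sequences of the infinite paths from the initial state form the set~$T(\K)$.
Mascle and Zimmermann proved that satisfiability of \frag by such sets is
\textsc{Tower}-hard~\cite[Theorem~8]{MZ20} and asked whether it is decidable.

\begin{theorem}
\label{thm_kripke}
It is undecidable whether a given $\forall\forall\exists$ \frag sentence has
a model of the form $T(\K)$ for a Kripke structure~$\K$.
\end{theorem}

\begin{proof}
Given a tiling system, add a fresh tile~$*$ to~$D$ and the pair $(*,*)$
to~$V$, and call the result~$\D$. As $*$ occurs in no pair of~$H$, the tilings
are unchanged. By Proposition~\ref{prop_classical}, it suffices to show that
$\phi^-_\D$ has a model $T(\K)$ if and only if $\D$ has a periodic tiling.

Let $f$ be a tiling with period~$k$. For $0\le j<k$, let
$u_j = u_j(0)\cdots u_j(k-1)$ be the word that has $f(n,j)$ at each
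position~$n$, has $\ell$ at position~$j$ and $r$ at position $(j+1)\bmod k$,
and has no other propositions. Put $t_j=\set{*}\,u_j\,\set{*}^\omega$. These
are exactly the traces of a Kripke structure in which $k$ disjoint paths lead
from the initial state to a state with a self-loop. Given $\pi\to t_j$ and
$\pi'\to t_i$, choose $\tau\to t_{(j+1)\bmod k}$. Then $\prow$ holds, and
$r_\pi$ and $\ell_\tau$ are true at the same unique position. By periodicity,
the pairs of tiles tested by~$\pver$ are $(*,*)$ and the pairs
$(f(n,j),f(n,j+1))$ for $n<k$, and the pair tested by~$\phor$ is
$(f(i,j),f(i+1,j))$. All of them are allowed, so
$\set{t_0,\ldots,t_{k-1}}$ is a model.

Conversely, let $T(\K)$ be a model, where $\K$ has $N$ states. Every trace
of~$\K$ has $\ell$ at one of the positions $0,\ldots,N$. Otherwise, some path
repeats a state before meeting~$\ell$, and iterating that cycle gives a trace
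without~$\ell$, contradicting~$\prow$. Now construct traces~$t_j$ and a
tiling~$f$ as in the proof of Theorem~\ref{thm_main}, starting from an
arbitrary~$t_0$. In doing so, let $n_i$ be the first position of~$\ell$
in~$t_i$, and let $f(i,j)$ be the least tile in $t_j(n_i)$ for some fixed
linear order on~$D$. Then $n_i\le N$ for all~$i$. By the pigeonhole
principle, there are $a<b$ such that $t_a$ and $t_b$ agree on the positions
$0,\ldots,N$. Hence, $f(i,a)=f(i,b)$ for all~$i$. Also $n_a=n_b$, so
$f(a,j)=f(b,j)$ for all~$j$. With $k=b-a$, the map
\[
(i,j)\mapsto f\big(a+(i\bmod k),\ a+(j\bmod k)\big)
\]
is therefore a periodic tiling.
\qed
\end{proof}

\section{Conclusion}
\label{sec_conclusion}

Two marks per trace and a second universal quantifier can take the place of
the next operator in describing a grid. This reduces the undecidability of
$\forall^2\exists^*$ \frag to checking a single sentence, and a variant of
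that sentence covers the minimal prefixes and finite-state models. Our
argument does not address the questions raised in~\cite{MZ20} about the
decidable class $\exists^*\forall\exists^*$, namely its exact complexity and
the effect of adding unnested until operators.

\appendix

\section{Proof of Proposition~\ref{prop_rooted}}

For completeness, we recall the standard argument. Let $\M$ be a
deterministic Turing machine with states~$Q$, a non-halting initial
state~$q_0$, tape alphabet~$\Sigma$, and blank~$B$, whose head never leaves
its one-way infinite tape. It is undecidable whether such a machine halts on
the empty tape. Write its configuration after $j$ steps as an infinite
word~$c_j$ over $\Gamma=\Sigma\cup(Q\times\Sigma)\cup\set{\#}$ that starts
with the end marker~$\#$, repeating a halting configuration forever. Thus,
$c_0=\#\,(q_0,B)\,B^\omega$. The transition table gives a map
$g\colon\Gamma^3\to\Gamma$ with
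$c_{j+1}(i+1)=g(c_j(i),c_j(i+1),c_j(i+2))$ for all $i,j$.

The tiles are the tuples $(x,y,z,s)\in\Gamma^3\times\set{0,1}$ that contain
no halting state, and $o=(\#,(q_0,B),B,1)$. A pair
$((x,y,z,s),(x',y',z',s'))$ of tiles belongs
\begin{itemize}
\item to $H$ if $(x',y',s')=(y,z,s)$, and $s=1$ implies $z'=B$;
\item to $V$ if $y'=g(x,y,z)$, and $x=\#$ implies $x'=\#$.
\end{itemize}
If $\M$ does not halt, then $f(i,j)=(c_j(i),c_j(i+1),c_j(i+2),s_j)$, with
$s_0=1$ and $s_j=0$ for $j>0$, is a rooted tiling. Conversely, in any rooted
tiling, $H$ forces row~$j$ to list the successive three-letter factors of
some word~$w_j$, with a constant flag~$s$. The origin tile and its flag force
$w_0=c_0$. By~$V$, $w_j=c_j$ implies $w_{j+1}=c_{j+1}$. As no tile contains a
halting state, $\M$ does not halt.
\qed

\end{document}
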